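# Hunt's hypothesis fails exactly for Lévy processes that hide a uniform motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunt's hypothesis (H) says that semipolar sets are polar. Getoor conjectured that it holds for all Lévy processes except some that resemble uniform motion. We identify the exceptions. A Lévy process $X$ in a separable Banach space fails (H) if and only if, for some Borel function $\tau$, the process $\tau(X_t)$ has approximate derivative $1$ on a non-negligible set of times. In $\mathbb R^d$ we give an explicit series test on the characteristic exponent, whose necessary and sufficient forms differ only by the square of an iterated logarithm. For real processes with monotone Lévy density, (H) fails only in the case of bounded variation with nonzero drift.

## 1. Introduction

Let $X$ be a Lévy process in a separable real Banach space $\mathcal X$. Under $\mathbb P$ it starts at $0$, under $\mathbb P^x$ at $x$, and under $\mathbb P^\alpha$ with law $\alpha$. Write
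$$\mathbb E e^{i\xi(X_t)}=e^{-t\psi(\xi)}\quad(\xi\in\mathcal X'),\qquad A=\operatorname{Re}\psi,\qquad T_B=\inf\{t>0:X_t\in B\}.$$
A nearly Borel set $B$ is *thin* if $\mathbb P^x(T_B=0)=0$ for all $x$, and *polar* if $\mathbb P^x(T_B<\infty)=0$ for all $x$. Subsets of countable unions of thin sets are *semipolar*. Hunt's hypothesis (H), also called the axiom of polarity, says that semipolar sets are polar.

We say that $(\mathrm H_\alpha)$ holds if $\mathbb P^\alpha(T_B<\infty)=0$ for every thin $B$. By translation invariance, (H) is the case $\alpha=\delta_0$. On $\mathbb R^d$, $(\mathrm H_m)$ denotes the case where $\alpha$ is equivalent to Lebesgue measure. If $X$ has resolvent densities, then (H) and $(\mathrm H_m)$ are equivalent, since an excessive function that vanishes almost everywhere then vanishes everywhere.

### Previous results

Getoor conjectured that essentially all Lévy processes satisfy (H), except for extremely nonsymmetric cases like uniform motion. He did not specify the exceptions. Determining which Lévy processes satisfy (H) has been called the major open problem of their potential theory; see [Be, p. 70] and the survey [HS2].

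- **Sufficient conditions.** In $\mathbb R^d$, under absolute continuity assumptions, Kanda [Ka1] and Forst [Fo] proved (H) when $|\operatorname{Im}\psi|\le C(1+A)$. Rao [Ra] weakened this to $|1+\psi|\le(1+A)f(1+A)$, with $f$ increasing and $\int^\infty dr/(rf(r))=\infty$. Refinements are in [HSZ, HS1]. Glover and Rao [GR] obtained (H) by subordination.
- **Equivalent conditions.** These involve the capacities of all compact sets [Ka2] or the energies of all finite measures [Ra, HSZ].
- **Infinite dimensions.** Beznea, Cornea and Röckner [BCR] developed the potential theory of infinite dimensional Lévy processes. They left open Carmona's question whether Brownian motion on an abstract Wiener space satisfies (H). Fitzsimmons [Fi] showed that it does not.
- **Pure-jump counterexamples.** Sun [Su1, Su2] recently constructed driftless subordinators that fail (H), including ones with smooth transition densities.

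So the exceptions are more numerous than expected, and the problem of describing them remained.

### New results

A function $g$ has *approximate derivative* $b$ at $t$ if $(g(u)-g(t))/(u-t)\to b$ as $u\to t$ along a set of density one at $t$.

**Definition.** A Borel function $\tau:\mathcal X\to\mathbb R$ is a *clock* under $\mathbb P^\alpha$ if, with positive $\mathbb P^\alpha$-probability, $t\mapsto\tau(X_t)$ has approximate derivative $1$ on a set of positive Lebesgue measure.

**Theorem A.** *Let $X$ be any Lévy process in a separable Banach space and $\alpha$ any initial law. Then $(\mathrm H_\alpha)$ fails if and only if there is a clock under $\mathbb P^\alpha$. In particular, (H) fails if and only if there is a clock under $\mathbb P$.*

*If $\mathcal X=\mathbb R^d$, $X$ has resolvent densities and (H) fails, then $\tau$ can be chosen so that, almost surely from every starting point, $\tau(X_t)$ has approximate derivative $1$ for almost every $t$.*

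Thus uniform motion is the only obstruction to (H), provided that it is sought in measurable coordinates.

**Corollary 1.** *Let $p_t$ be the law of $X_t$ under $\mathbb P$.*

1. *If $\liminf_{t\downarrow0}\|p_t-p_{2t}\|_{TV}<2$, then (H) holds.*
2. *A strictly stable process fails (H) if and only if there is a Borel function $g$ such that, for almost every $t$, $g(X_t)=t$ almost surely.*

We next give a test that involves only $\psi$. For $\psi(\xi)\ne0$ put
$$\theta(\xi)=\frac{A(\xi)}{|\psi(\xi)|},\qquad \kappa(\xi)=\sum_{k\ge1}\frac1{k^2}\min\Big(1,\frac{A(k\xi)}{|\psi(\xi)|}\Big).$$
For $j\ge2$, let $\theta_j$ and $\kappa_j$ be their infima over
$$\Omega_j=\{\xi:2^j\le|\psi(\xi)|<2^{j+1}\},$$
with value $1$ if $\Omega_j$ is empty. Since $A(k\xi)\le k^2A(\xi)$, we have $\theta_j\le\kappa_j\le2\sqrt{\theta_j}$.

**Theorem B.**

1. *If $\sum_j\kappa_j<\infty$, then $(\mathrm H_\alpha)$ fails for every $\alpha$. This holds in every separable Banach space.*
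2. *If $\mathcal X=\mathbb R^d$ and $(\mathrm H_m)$ fails, then $\sum_j\kappa_j/(\log j)^2<\infty$ and $\sum_j\theta_j<\infty$.*

*In particular, for processes in $\mathbb R^d$ with resolvent densities,*
$$\sum_j\kappa_j<\infty\ \Longrightarrow\ \text{(H) fails}\ \Longrightarrow\ \sum_j\frac{\kappa_j}{(\log j)^2}<\infty .$$

On $\Omega_j$, the factor $\log j$ is of order $\log\log|\psi|$. The Kanda–Forst and Rao conditions both imply $\sum\theta_j=\infty$, so part 2 contains them.

**Theorem C.** *Let $X$ be a real Lévy process with Lévy measure $\nu$. Suppose that on some interval $(0,\varepsilon)$ the measure $\nu(dx)+\nu(-dx)$ has a density comparable to a nonincreasing function. Then (H) fails if and only if $X$ has bounded variation and nonzero drift.*

This covers all real self-decomposable processes. It also shows that every driftless subordinator with a nonincreasing Lévy density satisfies (H). This was previously known for classes such as special and locally quasi-stable subordinators [HSZ].

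Theorems A and C are exact characterizations, but Theorem B leaves a gap. Section 7 shows that the exponent $2$ of the logarithm cannot be replaced by any number below $1$. I do not know the best exponent.

**Sources of ideas.** Time is recovered from position in the examples of [Fi] and [Su2, §1.1]. Lemma 3 is a form of Meyer's Laplacian approximation. Lemma 4 is an $L^2$ relative of Tasso's rectifiability theorems [Ta1, Ta2], proved here with a conical energy as in [CT]. Fourier energies were brought to this problem by Kanda and Rao. Inequality (11) adapts the subadditivity of noise sensitivity for Boolean functions [KKO].

## 2. Preliminaries

We use standard facts about right processes [Sh]: the strong Markov property, Blumenthal's zero–one law, and the near Borel measurability of excessive functions. Also, a nearly Borel set hit with positive $\mathbb P^\alpha$-probability has a compact subset with the same property.

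The number of points in a section of a Borel set is a universally measurable function of the parameter. We complete measures when applying Fubini's theorem to such functions. The letters $c,C$ denote positive constants that may change from line to line.

We need one classical fact on differentiation. It combines the Denjoy–Khintchine theorem [Sak, Ch. IX, §10] with Whitney's theorem [Fe, 3.1.16].

**(D)** If a measurable function $g$ has right approximate derivative $1$ on a measurable set $J$, then almost all of $J$ is a countable union of measurable sets on each of which $g$ agrees with a $C^1$ function whose derivative is $1$ there. In particular, $g$ has approximate derivative $1$ almost everywhere on $J$, and $g(J)$ contains a set of positive measure if $|J|>0$.

**Lemma 2.** *If $(\mathrm H_\alpha)$ fails, there are a thin compact set $K$ with $\mathbb P^\alpha(T_K<\infty)>0$ and a number $q_0>0$ with the following properties. From any starting point, the positive times at which $X$ visits $K$ form a finite or infinite sequence $V_1<V_2<\cdots$ with no finite accumulation point. If $N_t$ is the number of visits in $(0,t]$, then*
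$$\mathbb E^xN_t^2\le C_t\,\mathbb P^x(T_K\le t),\qquad \sup_{y\in K}\mathbb E^y\sum_ie^{-q_0V_i}\le\tfrac14. \tag{1}$$

*Proof.* Take a thin compact set $K_0$ that is hit with positive probability. The nearly Borel sets $\{y\in K_0:\mathbb E^ye^{-nT_{K_0}}\le1/5\}$ increase to $K_0$. So for some $n=q_0$, this set contains a compact set $K$ that is hit with positive probability.

Let $V_i$ be the iterated hitting times of $K$. Since $K$ is thin and closed, they increase strictly while finite, and $X_{V_i}\in K$. Given the past, each gap satisfies $\mathbb E e^{-q_0(V_{i+1}-V_i)}\le1/5$. Hence $\mathbb E^ye^{-q_0V_i}\le5^{-i}$ for $y\in K$, and
$$\mathbb P^x(V_{i+1}\le t)\le e^{q_0t}5^{-i}\,\mathbb P^x(T_K\le t).$$
All the claims follow. ∎

## 3. Proof of Theorem A

### 3.1. A clock produces a thin set that is hit

For a Borel function $\tau$ define
$$R(t,r)=\frac1r\int_0^r\min\Big(1,\frac{|\tau(X_{t+u})-\tau(X_t)-u|}{r}\Big)\,du .$$
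This is continuous in $r>0$. It tends to $0$ as $r\downarrow0$ exactly when $\tau(X_\cdot)$ has right approximate derivative $1$ at $t$. Put
$$C_\tau=\{x:\ \mathbb P^x(R(0,r)\to0)=1\},\qquad m_\alpha(B)=\mathbb E^\alpha\int_0^\infty e^{-t}1_B(X_t)\,dt .$$
The set $C_\tau$ is Borel. By the zero–one law, the Markov property and Fubini's theorem, the sets $\{t:R(t,r)\to0\}$ and $\{t:X_t\in C_\tau\}$ almost surely differ by a null set. By (D),
$$\tau\text{ is a clock under }\mathbb P^\alpha\iff m_\alpha(C_\tau)>0. \tag{2}$$

Let $\tau$ be a clock. By the theorems of Egorov and Lusin, there is a compact $F\subset C_\tau$ with $m_\alpha(F)>0$ such that $\tau|_F$ is continuous and
$$\varepsilon(r):=\sup_{y\in F}\mathbb E^y\sup_{s\le r}R(0,s)\longrightarrow0\qquad(r\downarrow0).$$

We claim that each compact set $F_b=F\cap\{\tau=b\}$ is thin. Otherwise $\mathbb P^x(T_{F_b}=0)=1$ for some $x$, and necessarily $x\in F_b$. The stopping times $S_n=\inf\{t\ge1/n:X_t\in F_b\}$ then tend to $0$ almost surely.

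Let $S=S_n$ be finite. Then $\tau(X_S)=\tau(X_0)=b$. For $0\le u\le S$, the numbers $\tau(X_{S+u})-b-u$ and $\tau(X_{S+u})-b-(S+u)$ differ by $S$. Therefore
$$1\le R(S_n,S_n)+4R(0,2S_n).$$
The last term tends to $0$ almost surely, because $x\in C_\tau$. By the strong Markov property,
$$\mathbb E^x[R(S_n,S_n);S_n<\infty]\le\mathbb E^x[\varepsilon(S_n);S_n<\infty]\to0 .$$
This contradiction proves the claim.

With positive probability, $\{t>0:X_t\in F\}$ has positive measure. By (D), its image under $t\mapsto\tau(X_t)$ then has positive measure. By Fubini's theorem, $\mathbb P^\alpha(T_{F_b}<\infty)>0$ for some $b$. So $(\mathrm H_\alpha)$ fails.

### 3.2. Two lemmas

Now suppose that $(\mathrm H_\alpha)$ fails, and take $K$ from Lemma 2. We will freeze an independent copy $X'$ of the process, and show that minus the time at which $y+X'$ hits $K$ is a clock as a function of $y$.

Put $f_n(y)=n\,\mathbb E^yN_{1/n}$.

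**Lemma 3.** *Let $X$ have any initial law. Let $W$ be a bounded random variable on the same probability space, and let $\phi$ be continuous on $[0,\infty)$ and vanish outside $[0,L]$. Then*
$$\mathbb E\Big[W\int_0^\infty\phi(u)f_n(X_u)\,du\Big]\longrightarrow\mathbb E\Big[W\sum_i\phi(V_i)\Big].$$
*The left side is bounded in modulus by $\|W\|_\infty\|\phi\|_\infty\sup_x\mathbb E^xN_{L+1}$.*

*Proof.* We first show that $X$ does not jump at the times $V_i$. Let $\beta_u$ be the law of $X_u$, and let $\nu_\varepsilon$ be the finite intensity measure of the jumps of norm greater than $\varepsilon$. These jumps form a compound Poisson process independent of the rest of $X$. So $\beta_u$ has a convolution factor proportional to $\sum_k(u\nu_\varepsilon)^{*k}/k!$, and hence $\beta_u*\nu_\varepsilon\ll\beta_u$ for $u>0$.

There are only countably many visits, so $\beta_u(K)=0$ for almost every $u$. By the compensation formula, the expected number of these jumps that land in $K$ is $\int_0^\infty(\beta_u*\nu_\varepsilon)(K)\,du=0$.

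Next let $M_u$ be the càdlàg version of $\mathbb E[W\mid\mathcal F_u]$, where $(\mathcal F_u)$ is the augmented filtration of $X$. Then $M$ is continuous wherever $X$ is. Indeed, for $W=\exp(i\sum_k\xi_k(X_{t_k}))$, the martingale is $\exp(i\sum_k\xi_k(X_{t_k\wedge u}))$ times a continuous deterministic function. Such variables are total in $L^2(\mathcal F_\infty)$, and Doob's inequality gives the general case. Thus $M_{V_i-}=M_{V_i}$.

By the Markov property, $f_n(X_u)=n\mathbb E[N_{u+1/n}-N_u\mid\mathcal F_u]$. The left side in the lemma therefore equals
$$\mathbb E\sum_i n\int_{(V_i-1/n)^+}^{V_i}\phi(u)M_u\,du .$$
This has the stated bound. By dominated convergence it tends to
$$\mathbb E\sum_i\phi(V_i)M_{V_i-}=\mathbb E\sum_i\phi(V_i)M_{V_i}=\mathbb E\Big[W\sum_i\phi(V_i)\Big].\qquad∎$$

For $a\in[0,1)$ let $\pi_a(t,s)=t-a(t+s)$. Given a Borel set $Z\subset\mathbb R^2$, define measures $\gamma_a$ by
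$$n_{a,B}(b)=\#\big(Z\cap B\cap\pi_a^{-1}\{b\}\big),\qquad \gamma_a(B)=\int_{\mathbb R}n_{a,B}(b)\,db .$$

**Lemma 4.** *Suppose that $\gamma:=\gamma_0$ is finite, that $\gamma_a=\gamma$ for almost every $a$, and that $\int_0^1\|n_{a,\mathbb R^2}\|_2^2\,da<\infty$. Then there are countably many $C^1$ functions $g_i$, defined on intervals, with the following property. For almost every $t$ and every $s$ with $(t,s)\in Z$, some $i$ satisfies $g_i(t)=s$ and $g_i'(t)=-1$.*

*Proof.* Use the norm $|(t,s)|=|t|+|s|$, and let $\Gamma=\{(t,s):ts>0\}$. For an interval $I\subset(0,1)$ put
$$k_r^I(z)=\frac1{2r}\,\big|\{a\in I:|\pi_az|<r\}\big| .$$
For almost every $a$, the image of $\gamma|_B$ under $\pi_a$ has density $n_{a,B}$. By Fubini's theorem and dominated convergence,
$$\lim_{r\downarrow0}\iint_{B\times B}k_r^I(p-p')\,\gamma(dp)\gamma(dp')=\int_I\|n_{a,B}\|_2^2\,da. \tag{3}$$
For $z\in\Gamma$ we have $k_r^I(z)\le1/|z|$ and $k_r^{(0,1)}(z)\to1/|z|$. By Fatou's lemma, the measure
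$$\Xi(dp,dp')=\frac{1_\Gamma(p-p')}{|p-p'|}\,\gamma(dp)\gamma(dp')$$
is finite. It does not charge the diagonal.

*Step 1: $\gamma$ has positive upper density almost everywhere.* Let $B$ be a Borel set on which $\gamma(B(p,r))/r\to0$ uniformly as $r\downarrow0$. Take $I=[1/3,2/3]$. For $z\notin\Gamma$ and $a\in I$ we have $|\pi_az|\ge|z|/3$, so
$$k_r^I(z)\le(2r)^{-1}1_{\{|z|<3r\}}.$$
Hence pairs with $p-p'\notin\Gamma$ contribute nothing to the limit in (3). Since $n_{a,B}$ is integer valued, $\|n_{a,B}\|_2^2\ge\gamma(B)$ for almost every $a$. Thus
$$\gamma(B)\le3\,\Xi(B\times B).$$
Apply this to the pieces of a partition of $B$ into sets of diameter less than $\varepsilon$, and sum. We get $\gamma(B)\le3\,\Xi(|p-p'|<\varepsilon)$, which tends to $0$. By Egorov's theorem, $\limsup_{r\downarrow0}\gamma(B(p,r))/r>0$ for $\gamma$-almost every $p$.

*Step 2: $\gamma$ is carried by $C^1$ graphs.* By Step 1 and the density theorem [Ma, Theorem 6.9], $\gamma$ is carried by countably many Borel sets of finite length $\mathcal H^1$. Each is the union of a part covered by countably many $C^1$ curves and a purely unrectifiable part [Ma, Ch. 15].

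By Besicovitch's projection theorem [Ma, Theorem 18.1], a purely unrectifiable set of finite length has a null image under $\pi_a$ for almost every $a$. Since $\gamma=\gamma_a$ for almost every $a$, such a set is $\gamma$-null. On a $C^1$ curve, the points with vertical tangent have a null image under $\pi_0$, so they too are $\gamma$-null. Thus $\gamma$ is carried by countably many $C^1$ graphs $s=g_i(t)$.

*Step 3: the slope is $-1$.* Let $J$ be a Borel subset of $\{t:(t,g_i(t))\in Z\}$. By the one-dimensional area formula, the graph over $J$ has $\gamma_a$-measure
$$\int_J|1-a(1+g_i'(t))|\,dt .$$
If $\gamma_a=\gamma_0$, it follows that $a(1+g_i')\in\{0,2\}$ almost everywhere on that set. Using two different nonzero values of $a$ gives $g_i'=-1$ almost everywhere there.

Finally, $\gamma_0$-null subsets of $Z$ have null projection on the $t$-axis. This proves the lemma. ∎

### 3.3. A thin set that is hit produces a clock

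Let $X$ have initial law $\alpha$, and let $X'$ be an independent copy started at $0$. Put
$$Y(t,s)=X_t+X'_s,\qquad Z=\{(t,s)\in(0,\infty)^2:Y(t,s)\in K\}.$$
A line $\pi_a^{-1}\{b\}$ that meets the open quadrant does so in a half-line $\{p+u(a,1-a):u>0\}$. Along it, $u\mapsto Y(p+u(a,1-a))$ is a Lévy process with the same transition function as $X$. So (1) gives
$$\sup_{0\le a<1}\mathbb E\,\|n_{a,(0,L)^2}\|_2^2<\infty\qquad\text{for every }L. \tag{4}$$

Let $\phi\in C_c((0,\infty)^2)$ and let $W$ be a bounded random variable. The map $(t,s)\mapsto(\pi_a(t,s),t+s)$ has Jacobian $1$. Apply Lemma 3 on each half-line and integrate over $b$, using dominated convergence. This gives
$$\mathbb E[W\gamma_a(\phi)]=\lim_n\mathbb E\Big[W\iint\phi(t,s)f_n(Y(t,s))\,dt\,ds\Big].$$
The right side does not depend on $a$. Hence for each $a$ we have $\gamma_a=\gamma_0$ almost surely. By Fubini's theorem and (4), Lemma 4 applies almost surely to $Z\cap(0,L)^2$ for every integer $L$.

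Define $T(y)=\inf\{s>0:y+X'_s\in K\}$. Almost surely, for almost every $t$ with $T(X_t)<\infty$, the point $(t,T(X_t))$ belongs to $Z$, by Lemma 2. By Lemma 4, $T(X_t)=g_i(t)$ and $g_i'(t)=-1$ for some $i$. By Lebesgue's density theorem, $-T(X_t)$ has approximate derivative $1$ at almost every $t$ where it is finite.

The probability that $T(X_t)<\infty$ equals $\mathbb P^\alpha(X_u\in K\text{ for some }u>t)$, which is positive for small $t$. By Fubini's theorem we can fix a path of $X'$ for which $-T1_{\{T<\infty\}}$ has the clock property. This function is universally measurable. Any Borel function equal to it $m_\alpha$-almost everywhere is a clock. This proves the equivalence in Theorem A.

Finally, suppose that $\mathcal X=\mathbb R^d$, that $X$ has resolvent densities, and that $\tau$ is a clock. By (2), $C_\tau$ has positive Lebesgue measure, so $C_\tau+\mathbb Q^d$ has full measure. Partition this set into Borel sets $C_i\subset C_\tau+y_i$. Put $\tilde\tau(x)=\tau(x-y_i)$ on $C_i$, and $\tilde\tau=0$ elsewhere.

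From any starting point, almost surely, almost every $t$ has the following three properties for some $i$:

- $X_t\in C_i$;
- $t$ is a density point of $\{u:X_u\in C_i\}$;
- $u\mapsto\tau(X_u-y_i)$ has approximate derivative $1$ at $t$.

So $\tilde\tau$ is as required. ∎

### 3.4. Proof of Corollary 1

Suppose that (H) fails. Take a clock $\tau$ and a point $x\in C_\tau$, and put $g_0(y)=\tau(x+y)-\tau(x)$. Then
$$\frac1t\int_0^{3t}\mathbb P\big(|g_0(X_u)-u|>t/3\big)\,du\to0\qquad(t\downarrow0).$$
So we can choose $s=s(t)\in[0,t]$ such that the integrand tends to $0$ at both $u=t+s$ and $u=2t+s$. Therefore
$$\|p_t-p_{2t}\|_{TV}\ge\|p_{t+s}-p_{2t+s}\|_{TV}\to2 .$$
This proves part 1.

Suppose that $X$ is also strictly stable of index $\beta$. By scaling, $r^{-1}g_0(r^{1/\beta}X_u)\to u$ as $r\downarrow0$, in $du\otimes\mathbb P$-measure on bounded time intervals. Along some sequence $r_n\downarrow0$ the convergence holds almost everywhere. Take $g(y)=\lim_nr_n^{-1}g_0(r_n^{1/\beta}y)$ where the limit exists and is finite, and $g=0$ elsewhere. Conversely, a function $g$ as in part 2 is a clock. ∎

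## 4. Proof of Theorem B, part 1

A frequency with small $\kappa(\xi)$ tells the time modulo a period. We combine such readings over all scales.

**Lemma 5.** *Let $\psi(\xi)\neq0$. There are $\lambda\in\mathbb R$ and a centred real Lévy process $M$ such that, under $\mathbb P$,*
$$\xi(X_t)\equiv\lambda t+M_t\pmod{2\pi},\qquad|\lambda+\operatorname{Im}\psi(\xi)|\le CA(\xi),$$
*and, for all integers $n\ge1$,*
$$\mathbb E\sup_{t\le n/|\psi(\xi)|}|M_t|\le Cn\,\kappa(\xi).$$
*The constant $C$ is absolute.*

*Proof.* Reduce every jump of $\xi(X)$ modulo $2\pi$ to $(-\pi,\pi]$. The result is a Lévy process with bounded jumps. Write it as $\lambda t+M_t$ with $M$ centred. If $M$ has Gaussian variance $\sigma^2$ and Lévy measure $\tilde\nu$, then
$$\psi(\xi)=-i\lambda+\frac{\sigma^2}2+\int(1-e^{iy}+iy)\,\tilde\nu(dy).$$
On $[-\pi,\pi]$, both $y^2$ and $|y-\sin y|$ are at most $C(1-\cos y)$. This gives the bound on $\lambda$, and also $\mathbb EM_t^2\le CtA(\xi)$.

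The series $\sum_kk^{-2}(1-\cos ky)$ equals $\pi|y|/2-y^2/4$ on $[-2\pi,2\pi]$. Hence, for all real $y$,
$$|y|\le C\sum_kk^{-2}(1-\cos ky)+Cy^2 .$$
Let $M'$ be an independent copy of $M$ and let $t_0=1/|\psi(\xi)|$. By Jensen's inequality and Lévy's maximal inequality,
$$\mathbb E\sup_{t\le t_0}|M_t|\le2\,\mathbb E|M_{t_0}-M'_{t_0}|\le C\sum_k\frac{1-e^{-2t_0A(k\xi)}}{k^2}+Ct_0A(\xi)\le C\kappa(\xi).$$
Adding over $n$ consecutive intervals finishes the proof. ∎

Assume $\sum\kappa_j<\infty$. For $j\ge j_0$ choose $\xi_j\in\Omega_j$ with $\sum\kappa(\xi_j)<\infty$. Changing signs if necessary, assume $\operatorname{Im}\psi(\xi_j)\le0$. Let $\lambda_j$ and $M^j$ be given by Lemma 5. If $j_0$ is large, then $2^{j-1}\le\lambda_j\le2^{j+2}$. Put
$$\ell_j=\xi_j/\lambda_j,\qquad s_j=2\pi/\lambda_j,\qquad e_j(t)=M^j_t/\lambda_j .$$
Then
$$\ell_j(X_t)\equiv t+e_j(t)\pmod{s_j},\qquad\mathbb E\sup_{t\le n2^{-j}}|e_j(t)|\le Cn2^{-j}\kappa(\xi_j). \tag{5}$$

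Let $U_j$ be independent uniform variables on $[0,1)$, independent of $X$. Set $\tau_{j_0-1}=0$. Let $\tau_j(x)$ be the unique number in $[\tau_{j-1}(x),\tau_{j-1}(x)+s_j)$ that is congruent to $\ell_j(x)+s_jU_j$ modulo $s_j$. The limit $\tau=\lim\tau_j$ is jointly Borel in $(x,U)$, and $0\le\tau-\tau_j\le C2^{-j}$.

Fix $x$. Let $d_j$ be the distance from $\tau_j(x)$ to the nearer endpoint of its interval. It is uniform on $[0,s_j/2]$ and independent of $X$. Put $e_{j_0-1}(t)=-t$, and consider the identity
$$\tau_j(x+X_t)=\tau_j(x)+t+e_j(t). \tag{6}$$
It holds for $j=j_0-1$. If it holds for $j-1$ and $|e_j(t)-e_{j-1}(t)|<d_j$, then it holds for $j$, because the right side has the correct residue and lies in the correct interval.

Fix $n$. By (5), for $j>j_0$,
$$\mathbb P\Big(\sup_{t\le n2^{-j}}\big(|e_j(t)|+|e_{j-1}(t)|\big)\ge d_j\Big)\le Cn\big(\kappa(\xi_j)+\kappa(\xi_{j-1})\big).$$
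By the Borel–Cantelli lemma, almost surely only finitely many of these events occur. For each of the finitely many remaining indices $i\geq j_0$, right continuity gives $|e_i(t)-e_{i-1}(t)|<d_i$ for all small $t$.

So for all large $j$ and all $t\le n2^{-j}$, identity (6) holds and $|e_j(t)|<s_j$. Consequently
$$|\tau(x+X_t)-\tau(x)-t|\le C2^{-j},$$
with $C$ independent of $n$. For $n2^{-j-1}<t\le n2^{-j}$, the right side is at most $2Ct/n$. Since $n$ is arbitrary,
$$\frac{\tau(x+X_t)-\tau(x)}t\longrightarrow1\quad\text{almost surely as }t\downarrow0 .$$
This holds for every $x$. By Fubini's theorem we can fix the $U_j$ so that $C_\tau$ has full $m_\alpha$-measure. By (2) and Theorem A, $(\mathrm H_\alpha)$ fails. ∎

## 5. Proof of Theorem B, part 2

Let $\mathcal X=\mathbb R^d$, suppose that $(\mathrm H_m)$ fails, and take $K$ and $q_0$ from Lemma 2. Constants may depend on $X$ and $K$.

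### 5.1. An energy identity

**Lemma 6.** *There is a finite nonzero measure $\mu$ on $K$ such that, for each bounded Borel function $g$, $\mathbb P$-almost surely for all $t$,*
$$\int_{\mathbb R^d}\sum_{0<u\le t}(g1_K)(x+X_u)\,dx=t\,\mu(g).$$

*Proof.* Call the left side $\Phi_g(t)$, and take $g\ge0$. Let $K'$ be the closed unit neighbourhood of $K$. By the strong Markov property,
$$c\,\mathbb P^x(T_K\le t)\le\mathbb E^x\int_0^{t+1}1_{K'}(X_u)\,du .$$
The right side has integral $(t+1)|K'|$ in $x$. So (1) gives $\mathbb E\Phi_g(t)<\infty$.

Also $|K|=\int\mathbb E^x\int_0^11_K(X_u)\,du\,dx=0$, so $\Phi_g$ has no jumps. By translation invariance of Lebesgue measure, $\Phi_g(s+t)-\Phi_g(s)$ is the functional $\Phi_g(t)$ evaluated on the path $X_{s+\cdot}-X_s$.

Thus $\Phi_g$ is a continuous nondecreasing Lévy process. It is therefore deterministic and linear. Put $\mu(g)=\mathbb E\Phi_g(1)$. This measure is nonzero because $K$ is hit from a set of starting points of positive measure. ∎

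Use the convention $\hat\mu(\xi)=\int e^{-i\xi\cdot y}\mu(dy)$. For $\operatorname{Re}z\ge q_0$ define
$$\rho(d\xi)=(2\pi)^{-d}|\hat\mu(\xi)|^2d\xi,\qquad G_z=\operatorname{Re}\frac1{z+\psi},\qquad\mathcal E(z)=\int G_z\,d\rho .$$
Let $q_0\le q\le\operatorname{Re}z$. Let $\eta$ be a process of modulus one, independent of $X$, with $\mathbb E[\eta_{u+v}\bar\eta_u]=e^{-(z-q)v}$ for $u,v\ge0$. We use two choices:

- $\eta_u=e^{-iyu}$, for which $z=q+iy$;
- $\eta_u=(-1)^{\Pi_u}$, with $\Pi$ a Poisson process of rate $(\lambda-q)/2$, for which $z=\lambda$.

Put
$$F_{q,\eta}(x)=\sqrt q\sum_{u>0}e^{-qu}\eta_u1_K(x+X_u).$$
By Lemma 6, $F_{q,\eta}$ is almost surely integrable, and for each $\xi$, almost surely,
$$\hat F_{q,\eta}(\xi)=\sqrt q\,\hat\mu(\xi)\int_0^\infty e^{-qu}\eta_ue^{i\xi\cdot X_u}du .$$
Expanding the square and using Plancherel's theorem gives
$$\mathbb E|\hat F_{q,\eta}|^2=|\hat\mu|^2G_z,\qquad\mathbb E\int|F_{q,\eta}|^2dx=\mathcal E(z). \tag{7}$$

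Now expand $|F_{q,\eta}|^2$ as a double sum over visits. The diagonal contributes $\mu(K)/2$. By (1) and the strong Markov property, the other terms contribute at most $\mu(K)/4$ in modulus. Hence
$$\tfrac14\mu(K)\le\mathcal E(z)\le\tfrac34\mu(K)\qquad(\operatorname{Re}z\ge q_0). \tag{8}$$
Since $|F_{q,\eta}|\le F_{q,1}$, the second choice of $\eta$ shows that $\mathcal E$ is nonincreasing on $[q_0,\infty)$.

### 5.2. Every scale carries Fourier mass

We claim that
$$\rho(\Omega_j)\ge c\,2^j\qquad\text{for all large }j. \tag{9}$$
Let $\lambda=2^j$ and $z=\lambda/300+3i\lambda/2$. Outside $\Omega_j$,
$$|z+\psi|\ge\big||\psi|-\tfrac32\lambda\big|\ge\tfrac16|\lambda+\psi| .$$
Therefore
$$\int_{\Omega_j^c}G_z\,d\rho\le\frac{36}{300}\mathcal E(\lambda)+36\int\frac{A}{|\lambda+\psi|^2}\,d\rho .$$
The last integrand is dominated by $G_{q_0}$ and tends to $0$ pointwise. So the right side is at most $\mu(K)/8$ for large $j$. By (8), $\int_{\Omega_j}G_z\,d\rho\ge\mu(K)/8$. Since $G_z\le300/\lambda$, this proves (9).

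On $\Omega_j$ we have $G_{q_0}\ge c\,\theta_j2^{-j}$. Since $\mathcal E(q_0)<\infty$, it follows from (9) that $\sum\theta_j<\infty$.

### 5.3. Multiples of a frequency

Fix a large $j$ and put
$$\lambda=2^j,\qquad q=q_j=2^jj^{-4},\qquad\Lambda=\Lambda_j=2^jj^2 .$$
Let $Q$ be the positive convolution operator $Qg(x)=\int_0^\infty\Lambda e^{-\Lambda t}\,\mathbb E^xg(X_t)\,dt$. Its Fourier multiplier is $\Lambda/(\Lambda+\psi)$. Put $H=|\Lambda/(\Lambda+\psi)|^2$.

With the second choice of $\eta$, define the real random functions
$$f=QF_{q,\eta},\qquad w=QF_{q,1}.$$
Then $|f|\le w$. Put
$$D_j=\int\frac{A}{|q+\psi|^2}H\,d\rho,\qquad\varepsilon_j=D_j+\mathcal E(q)-\mathcal E(\lambda)+j^{-2}.$$
Below, $\|\cdot\|$ is the $L^2$ norm with respect to $dx$ and all the randomness.

*Step 1: $|f|$ is close to $w$.* We have
$$G_\lambda-G_q\le\frac\lambda{|\lambda+\psi|^2},\qquad1-H=\frac{2\Lambda A+|\psi|^2}{|\Lambda+\psi|^2}.$$
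Hence $(G_\lambda-G_q)(1-H)\le(\lambda/\Lambda)(2G_\lambda+G_\Lambda)$. By (7) and (8),
$$\|w-|f|\|^2\le\|w\|^2-\|f\|^2=\int(G_q-G_\lambda)H\,d\rho\le\mathcal E(q)-\mathcal E(\lambda)+Cj^{-2}\le C\varepsilon_j. \tag{10}$$

*Step 2: random translations.* Let $h$ be the difference of two independent copies of $X_{1/(2\lambda)}$, independent of everything else. Let $S$ be translation by $h$, which is an isometry for $\|\cdot\|$. By (7),
$$\|S^kf-f\|^2=2\int(1-e^{-A(k\xi)/\lambda})\,G_\lambda H\,d\rho .$$
The same formula holds for $w$ with $G_q$ in place of $G_\lambda$.

For $r\ge q$ we have $\min(1,A/r)\,G_r\le2A/|q+\psi|^2$. For $i\le j^2$ we have $A(i\xi)/\lambda\le A(\xi)/q$. Therefore
$$\|Sf-f\|^2\le4D_j,\qquad\|S^iw-w\|^2\le4D_j\quad(1\le i\le j^2).$$
Together with (10), this gives $\|S^i|f|-|f|\|^2\le C\varepsilon_j$ for $1\le i\le j^2$.

*Step 3: a bound linear in $k$.* Any real numbers $y_0,\dots,y_k$ satisfy
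$$(y_k-y_0)^2\le9\sum_{i=1}^k(y_i-y_{i-1})^2+18\sum_{i=1}^k(|y_i|-|y_0|)^2. \tag{11}$$
This is clear if $y_0y_k\ge0$. Otherwise $y_{i-1}y_i\le0$ for some $i$, so $|y_i|\le|y_i-y_{i-1}|$. Then
$$|y_k-y_0|\le2|y_i-y_{i-1}|+2\big||y_i|-|y_0|\big|+\big||y_k|-|y_0|\big|,$$
and (11) follows from the Cauchy–Schwarz inequality.

Apply (11) to $y_i=S^if(x)$ and integrate. By Step 2, $\|S^kf-f\|^2\le Ck\varepsilon_j$ for $k\le j^2$. Thus
$$\int\min\big(1,A(k\xi)/\lambda\big)\,G_\lambda H\,d\rho\le Ck\varepsilon_j\qquad(k\le j^2).$$
For $k>j^2$ the left side is at most $\mathcal E(q_0)$. Multiply by $k^{-2}$ and sum over $k$. Since $|\psi|\ge\lambda$ on $\Omega_j$, we obtain
$$\kappa_j\int_{\Omega_j}G_\lambda H\,d\rho\le C\varepsilon_j\log j .$$
On $\Omega_j$ we have $G_\lambda H\ge c/\lambda$. By (9),
$$\kappa_j\le C\varepsilon_j\log j. \tag{12}$$

*Step 4: summation over scales.* For $r>0$ put $\chi_j(r)=\min(1,r/q_j,\Lambda_j/r)$. Then
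$$\sup_{r>0}\sum_j\frac{\chi_j(r)}{\log j}<\infty. \tag{13}$$
To see this, note that $q_j$ and $\Lambda_j$ grow geometrically for large $j$. So the indices with $r\notin[q_j,\Lambda_j]$ contribute a bounded amount. If $j_1$ is the least index with $r\in[q_j,\Lambda_j]$, then every other such index satisfies $2^jj^{-4}\le2^{j_1}j_1^2$. There are $O(\log j_1)$ of these, which proves (13).

Directly from the definitions,
$$D_j\le\int\chi_j(|q_0+\psi|)\,G_{q_0}\,d\rho,\qquad\mathcal E(q_j)-\mathcal E(2^j)\le\int_{[q_0,\infty)}\chi_j\,d(-\mathcal E).$$
Both $G_{q_0}\rho$ and $d(-\mathcal E)$ are finite measures. So (13) gives $\sum\varepsilon_j/\log j<\infty$. By (12), $\sum\kappa_j/(\log j)^2<\infty$. ∎

## 6. Proof of Theorem C

If $X$ has bounded variation and drift $b\ne0$, its paths have derivative $b$ almost everywhere. So $\tau(x)=x/b$ is a clock, and (H) fails.

Conversely, suppose that (H) fails. Let $\sigma^2$ be the Gaussian variance. If $\sigma=0$ and $\nu$ is finite, then the drift is nonzero, because a compound Poisson process has no nonempty thin sets. Otherwise $X$ has transition densities, since it has either a Gaussian component or a component with infinite absolutely continuous Lévy measure [Sat, Theorem 27.7]. So $(\mathrm H_m)$ fails, and Theorem B gives $\sum\theta_j<\infty$.

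Put
$$h(\xi)=\sigma^2\xi^2+\int\min(1,\xi^2x^2)\,\nu(dx).$$
A nonnegative nonincreasing function on $(0,\varepsilon)$ is, almost everywhere, a mixture of indicators of intervals $(0,r)$. Moreover,
$$\int_0^r(1-\cos\xi x)\,dx\ge c\,r\min(1,\xi^2r^2)\ge c\int_0^r\min(1,\xi^2x^2)\,dx .$$
The hypothesis therefore gives $h\le C(1+A)$. So for large $j$ there are $\xi_j>0$ in $\Omega_j$ with
$$h(\xi_j)\le\varepsilon_j2^j,\qquad\sum\varepsilon_j<\infty .$$

For $0\le s\le1$ we have $|1-e^{isy}-s(1-e^{iy})|\le\min(4,y^2)$. By the Lévy–Khintchine formula,
$$|\psi(s\xi)-s\psi(\xi)|\le4h(\xi).$$
Let $\xi\le\xi'$ be the numbers $\xi_j,\xi_{j+1}$ in increasing order. Apply the last inequality at $\xi'$ with $s=\xi/\xi'$, and divide by $|\psi(\xi)|\ge2^j$. This gives
$$\Big|1-\frac{\psi(\xi')/\xi'}{\psi(\xi)/\xi}\Big|\le8(\varepsilon_j+\varepsilon_{j+1}).$$
Hence $\psi(\xi_j)/\xi_j$ converges to a finite nonzero limit. In particular $\xi_j\asymp2^j$.

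Since $h$ is nondecreasing on $(0,\infty)$ and $h(2\xi)\le4h(\xi)$, we get $\sum_j2^{-j}h(2^j)<\infty$. This forces $\sigma=0$ and $\int\min(1,|x|)\,\nu(dx)<\infty$. So $X$ has bounded variation. If $b$ is its drift, then $\psi(\xi)/\xi\to-ib$ as $\xi\to\infty$. Therefore $b\ne0$. ∎

## 7. Examples and sharpness

### 7.1. A phase transition among driftless subordinators

Fix $p>0$, and for $n\ge1$ put
$$L_n=\lceil n^p\rceil+1,\qquad a_n=\frac1{L_1\cdots L_n},\qquad r_n=2^nL_n .$$
Then $\sum r_na_n<\infty$. Let $X$ be the driftless subordinator with Lévy measure $\sum_nr_n\delta_{a_n}$.

**Proposition 7.** *The process $X$ has transition densities, $\theta_j=O(j^{-p})$, and $\kappa_j\asymp j^{-p/2}$ as $j\to\infty$. Hence (H) holds if $p<2$ and fails if $p>2$.*

*Proof. Densities.* Translating $p_t$ by $a_k$ changes it by $O((r_kt)^{-1/2})$ in total variation, because it shifts a Poisson variable of mean $r_kt$ by one. Every $y\in[0,a_n]$ has an expansion $\sum_{k>n}y_ka_k$ with integers $0\le y_k<L_k$. By lower semicontinuity of the norm, translation by $y$ changes $p_t$ by at most
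$$Ct^{-1/2}\sum_{k>n}(2^{-k}L_k)^{1/2}.$$
This tends to $0$. A measure whose translates are norm continuous is absolutely continuous.

*Upper bounds.* Take $\xi=2\pi/a_{j-1}$. The atoms with $n<j$ contribute nothing to $\psi(\xi)$. The atom with $n=j$ contributes $r_j(1-e^{2\pi i/L_j})$, and the later atoms contribute $O(2^j/L_j)$. So
$$\psi(\xi)=-2\pi i\,2^j+O(2^j/L_j).$$
For large $j$ this gives $\xi\in\Omega_{j+2}$, $\theta_{j+2}\le C/L_j$ and $\kappa_{j+2}\le CL_j^{-1/2}$.

*Lower bound.* For $0<y\le\pi$ and $b>0$,
$$\sum_kk^{-2}\min\big(1,b(1-\cos ky)\big)\ge c\min\big(1,y\min(b,\sqrt b)\big). \tag{14}$$
To see this, keep the terms with $k\le1/(y\max(1,\sqrt b))$, or the term $k=1$ if there are none.

Let $\xi\in\Omega_j$, and suppose that $\kappa:=\kappa(\xi)\le\varepsilon L_j^{-1/2}$ for a small constant $\varepsilon$. Put $y_n=\operatorname{dist}(a_n\xi,2\pi\mathbb Z)$ and $b_n=r_n/|\psi(\xi)|$. By (14),
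$$b_ny_n\le C\kappa\max(1,\sqrt{b_n}).$$
For $n>j$ this gives $L_ny_n\le C\varepsilon(2^{j-n}L_n/L_j)^{1/2}<\pi$. Hence $y_{n-1}=L_ny_n$, that is, $b_ny_n=2b_{n-1}y_{n-1}/L_{n-1}$.

Now $|\psi(\xi)|\le\sum r_ny_n$, and $b_{n+1}\ge2b_n$. So for large $j$,
$$1\le2\sum_{n\le j}b_ny_n\le C\sum_{n:\,b_n<1}\min(b_n,\kappa)+C\kappa\sum_{n\le j}\sqrt{b_n}\le C\kappa\log\frac2\kappa+C\kappa\sqrt{L_j}.$$
This is impossible if $\varepsilon$ is small. Thus $\kappa_j\ge\varepsilon L_j^{-1/2}$, and Theorem B gives the last assertion. ∎

For $1<p<2$, (H) holds although $\sum\theta_j<\infty$. The example also shows that the exponent $1/2$ is the best possible in the implication "$\sum\theta_j^{1/2}<\infty$ implies that (H) fails". Theorem B does not decide the case $p=2$.

### 7.2. A logarithmic factor is needed in Theorem B

Let $1<\beta\le2$. Let $X$ be unit drift plus a symmetric pure-jump process whose Lévy density is
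$$\frac1{x^2\log(1/|x|)\,(\log\log(1/|x|))^\beta}$$
near $0$ and zero elsewhere. It has transition densities and bounded variation, so it fails $(\mathrm H_m)$ by Theorem C. For large $|\xi|$,
$$|\psi(\xi)|\sim|\xi|,\qquad A(\xi)\asymp\frac{|\xi|}{\log|\xi|\,(\log\log|\xi|)^\beta}.$$
Thus $\theta_j\asymp j^{-1}(\log j)^{-\beta}$. The terms with $k\le j$ give $\kappa_j\ge c\,j^{-1}(\log j)^{1-\beta}$. Hence $\sum\kappa_j/(\log j)^{2-\beta}=\infty$.

So in part 2 of Theorem B, $(\log j)^2$ cannot be replaced by $(\log j)^s$ for any $s<1$. Likewise, $\theta_j$ cannot be replaced by $\theta_j^s$ for any $s<1$.

### 7.3. One-dimensional projections do not determine (H)

For $i=0,1$, let $S^i$ be independent symmetric pure-jump processes with Lévy densities
$$\sum_{n\ge1,\ n\equiv i\ (\mathrm{mod}\ 2)}4^{n^2}1_{\{|x|<2^{-n^2}\}}.$$
Put $X_t=(t+S^0_t,\ t+S^1_t)$. Every nonzero linear functional of $X$ has unbounded variation and a Lévy density that is nonincreasing in $|x|$. By Theorem C, it satisfies (H).

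At frequency $2^j$ on the $i$-th axis, $|\operatorname{Im}\psi|=2^j$ and
$$A\le C2^j\sum_{n\equiv i}2^{-|j-n^2|}.$$
For each $j$, the squares of one of the two parities all lie at distance at least $\sqrt j-1$ from $j$. So $\theta_j\le C2^{-\sqrt j}$, and $X$ fails (H) by Theorem B. In the plane, therefore, nonlinear clocks are needed even when the Lévy densities are monotone.
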